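# A short proof of the Soshnikov–Sudakov theorem on the largest eigenvalue of a random subgraph of the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keep each edge of the $n$-cube independently with probability $p$. Soshnikov and Sudakov proved that the largest eigenvalue of the resulting graph is $(1+o(1))\max(\sqrt\Delta,np)$, where $\Delta$ is its maximum degree. We deduce this, for all $p$, from one cubic inequality for the eigenvalue and one Chernoff bound. The proof does not decompose the graph, and it gives a power-saving error term with exponentially small failure probability.

## 1. Introduction

Let $Q^n$ be the graph on $\{0,1\}^n$ in which two vertices are adjacent if they differ in exactly one coordinate. Let $G=G(Q^n,p)$ be obtained by keeping each edge independently with probability $p$. Write $A$ for the adjacency matrix of $G$, $\lambda$ for its largest eigenvalue, $d(v)$ for the degree of a vertex $v$, and $\Delta$ for the maximum degree. Put
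$$M=\max\big(\sqrt\Delta,\;np\big).$$

**Known results.** Soshnikov and Sudakov [6, Theorem 1.1] proved that for every $p=p(n)$, with probability tending to one,
$$\lambda=(1+o(1))M,$$
where the $o(1)$ term tends to zero as $M\to\infty$. Earlier, Soshnikov [5] had treated $p\le n^{-1+o(1)}$, and Krivelevich and Sudakov [3] had proved the analogous theorem for $G(n,p)$. General norm bounds for random matrices, such as those of Bandeira and van Handel [1], give $\lambda=np+O(\sqrt n)$. This settles only the range $p\gg n^{-1/2}$.

The only earlier proof for all $p$ that I know is the one in [6]. It first locates $\Delta$ to within $\pm1$ for $p=o(1)$ and proves two estimates on the clustering of high-degree vertices. It then treats four ranges of $p$ separately. In three of them, the vertices are classified by degree and $G$ is cut into as many as six subgraphs, some of which are cut again. In the fourth, connected components are counted.

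**What is new.** We give a much shorter proof of a stronger statement.

> **Theorem 1.** There is an absolute constant $C$ such that for all $n\ge2$ and all $p\in[0,1]$, with probability at least $1-C(2/e)^n$,
> $$M-1\le\lambda\le M+CM^{5/6}.$$

Thus the theorem of [6] holds with its $o(1)$ replaced by $O(M^{-1/6})$, uniformly in $p$.

The new ingredient is Lemma 2. It bounds the product $(\lambda-D)(\lambda^2-\Delta)$, where $D$ is a threshold that we take slightly above $np$. If this product is small, then $\lambda$ cannot be much larger than both $D$ and $\sqrt\Delta$. So we never have to decide which term of the maximum dominates, and the crossover $np\approx\sqrt\Delta$, the most delicate case in [6], needs no special treatment. The range of $p$ affects only the choice of one numerical parameter at the end.

**Credit for ideas.** Bounding a polynomial in $\lambda$ by testing against a nonnegative eigenvector is a standard device; see Ellingham and Zha [2]. Degree excesses appear in the bound of Liu and Weng [4], which can be written as $(\lambda-D)(\lambda+1)\le\sum_v\max(d(v)-D,0)$ when $D$ is one of the degrees. Their sum runs over the whole graph, whereas ours is local. The lower bound on $\lambda$ and the two facts below are used as in [6]. No result of the cited papers is used in our proof.

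**Preliminaries.** Logarithms are natural. Let $S(v)$ be the set of the $\binom n2$ vertices at Hamming distance exactly $2$ from $v$. We need two facts about the cube.

* **(Q1)** Distinct vertices $v,w$ have two common neighbours in $Q^n$ if $w\in S(v)$, and none otherwise.
* **(Q2)** Vertices whose coordinate sums have the same parity are pairwise non-adjacent. Their degrees in $G$ therefore depend on disjoint sets of edges, and are independent $\mathrm{Bin}(n,p)$ variables. In particular, this applies to the vertices of $S(v)$.

By the Perron–Frobenius theorem, $\lambda=\|A\|$ and $\lambda$ has a nonzero, nonnegative eigenvector. Since column $v$ of $A$ has Euclidean norm $\sqrt{d(v)}$, we always have $\lambda\ge\sqrt\Delta$.

## 2. Two lemmas

Given a real number $D$, define the *excess* of a vertex and the largest total excess on a sphere by
$$f(v)=\max\big(d(v)-D,\,0\big),\qquad F=\max_v\sum_{w\in S(v)}f(w).$$

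**Lemma 2.** *For every spanning subgraph of $Q^n$ and every $D$,*
$$(\lambda-D)(\lambda^2-\Delta)\le 2F. \tag{1}$$
*Consequently, $\lambda\le\max(\sqrt\Delta,D)+(2F)^{1/3}$.*

*Proof.* Let $\mathbf 1$ be the all-ones vector. Coordinatewise,
$$A\mathbf 1\le D\mathbf 1+f\qquad\text{and}\qquad A^2f\le\Delta f+2F\,\mathbf 1 .$$
The first inequality says that $d(v)\le D+f(v)$. The second holds because (Q1) gives
$$(A^2f)(v)\le d(v)f(v)+2\sum_{w\in S(v)}f(w).$$

Choose $x\ge0$ with $Ax=\lambda x$ and $\langle x,\mathbf 1\rangle=1$. Take the inner product of both inequalities with $x$. Since $A$ is symmetric, we get
$$\lambda-D\le\langle x,f\rangle\qquad\text{and}\qquad(\lambda^2-\Delta)\langle x,f\rangle\le2F .$$
As $\lambda^2-\Delta\ge0$, these give (1).

Finally, if $t=\lambda-\max(\sqrt\Delta,D)$ is positive, then
$$t^3\le(\lambda-D)(\lambda-\sqrt\Delta)(\lambda+\sqrt\Delta)\le 2F. \qquad\blacksquare$$

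**Lemma 3.** *Let $\theta>0$ and $D=npe^\theta+(2\log n)/\theta$. Then $G(Q^n,p)$ satisfies $F\le n/\theta$ with probability at least $1-e(2/e)^n$.*

*Proof.* Since $e^\theta-1\le\theta e^\theta$, every vertex $w$ satisfies
$$\mathbb E\,e^{\theta d(w)}=\big(1+p(e^\theta-1)\big)^n\le \exp(\theta\,npe^\theta)=n^{-2}e^{\theta D}.$$
Hence
$$\mathbb E\,e^{\theta f(w)}\le1+\mathbb E\,e^{\theta(d(w)-D)}\le1+n^{-2}.$$
By (Q2) and Markov's inequality, for each $v$,
$$\Pr\Big(\sum_{w\in S(v)}f(w)>\frac n\theta\Big)\le e^{-n}\,(1+n^{-2})^{\binom n2}\le e^{1-n}.$$
Now sum over the $2^n$ vertices $v$. $\blacksquare$

## 3. Proof of Theorem 1

The case $p=0$ is trivial, so let $p>0$. In this section all implied constants are absolute. We discard three events, each of probability $O((2/e)^n)$.

**Lower bound.** The Rayleigh quotient of $\mathbf 1$ shows that $\lambda$ is at least the average degree $2^{1-n}|E(G)|$. The average degree has mean $np$ and variance at most $n2^{1-n}$. By Chebyshev's inequality, $\lambda\ge np-1$ except with probability at most $n2^{1-n}$. Together with $\lambda\ge\sqrt\Delta$, this gives $\lambda\ge M-1$.

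**Upper bound.** We first need a crude lower bound on $\Delta$. Put $\ell=\log(e/p)\ge1$ and $k=\lfloor n/(2\ell)\rfloor$. Each vertex has degree at least $k$ with probability at least $p^k\ge e^{-n/2}$. Applying (Q2) to the $2^{n-1}$ even vertices gives
$$\Pr(\Delta<k)\le\exp\big(-2^{n-1}e^{-n/2}\big),$$
which is doubly exponentially small because $2>\sqrt e$. So we may assume $\Delta\ge k$. We may also assume $\Delta\ge1$, since otherwise $\lambda=0$. Then $M\ge1$ and
$$\frac n\ell\le2(\Delta+1)\le4\Delta\le4M^2. \tag{2}$$

By Lemmas 2 and 3, for any $\theta=\theta(n,p)>0$, with probability at least $1-e(2/e)^n$,
$$\lambda-M\;\le\; np\,(e^\theta-1)+\frac{2\log n}{\theta}+\Big(\frac{2n}{\theta}\Big)^{1/3}. \tag{3}$$
It remains to choose $\theta$.

* **If $p\le n^{-2}$, take $\theta=\ell/2$.** The first term on the right of (3) is at most $npe^\theta=n\sqrt{ep}\le\sqrt e$. The second is at most $2$, since $\theta\ge\log n$. The third is at most $(16M^2)^{1/3}$, by (2). Their sum is $O(M^{2/3})$.

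* **If $p>n^{-2}$, take $\theta=n^{-1/6}$.** The first term is at most $2np\,n^{-1/6}\le2(np)^{5/6}\le 2M^{5/6}$. The other two are $O(n^{7/18})$. This is $O(M^{5/6})$, because (2) gives $M^{5/6}\ge\big(n/(4+8\log n)\big)^{5/12}$ and $5/12>7/18$.

In both cases $\lambda\le M+O(M^{5/6})$. This proves Theorem 1, and with it the theorem of Soshnikov and Sudakov. $\blacksquare$

## 4. A by-product: bounded error below the crossover

This section is not needed for Theorem 1. Below the crossover, the product form (1) determines $\lambda$ up to an additive constant.

**Proposition 4.** *Fix $\varepsilon>0$ and put $c=\varepsilon/(1+2\varepsilon)$. If $n\ge n_0(\varepsilon)$ and $p\le n^{-1/2-\varepsilon}$, then with probability $1-O((2/e)^n)$,*
$$\sqrt\Delta\le\lambda\le\sqrt\Delta+16/c .$$

*Proof.* As above, we may assume that $p>0$ and that (2) holds. We may also assume $\lambda\ge16/c$. Apply Lemma 3 with $\theta=c\ell$. By (2), it gives
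$$2F\le \frac{8\Delta}{c}\le\frac{8\lambda^2}{c}.$$

The hypothesis on $p$ gives $\ell\ge(\frac12+\varepsilon)\log n$. Hence $\sqrt n\le e^{(1-2c)\ell}$ and $(2\log n)/\theta\le4/c$. Also $\sqrt n\le2\sqrt{\ell\Delta}$ by (2), and $p=e^{1-\ell}$. Multiplying the two bounds on $\sqrt n$, we obtain
$$D\le 2e\sqrt\ell\,e^{-c\ell}\sqrt\Delta+\frac4c\le\frac\lambda4+\frac\lambda4$$
for large $n$, since $\ell\ge\frac12\log n$.

Thus $\lambda-D\ge\lambda/2$. Since $\lambda^2-\Delta\ge\lambda(\lambda-\sqrt\Delta)$, inequality (1) yields $\frac12\lambda^2(\lambda-\sqrt\Delta)\le8\lambda^2/c$, as required. $\blacksquare$

## References

[1] A. S. Bandeira and R. van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, *Ann. Probab.* 44 (2016), 2479–2506. arXiv:1408.6185.

[2] M. N. Ellingham and X. Zha, The spectral radius of graphs on surfaces, *J. Combin. Theory Ser. B* 78 (2000), 45–56.

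[3] M. Krivelevich and B. Sudakov, The largest eigenvalue of sparse random graphs, *Combin. Probab. Comput.* 12 (2003), 61–72. arXiv:math/0106066.

[4] C.-A. Liu and C.-W. Weng, Spectral radius and degree sequence of a graph, *Linear Algebra Appl.* 438 (2013), 3511–3515. arXiv:1208.1958.

[5] A. Soshnikov, On the largest eigenvalue of a sparse random subgraph of the hypercube, preprint (2001). arXiv:math/0107229.

[6] A. Soshnikov and B. Sudakov, On the largest eigenvalue of a random subgraph of the hypercube, *Comm. Math. Phys.* 239 (2003), 53–63. arXiv:math/0209178.
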